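\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sone}{\mathbb{R}/\mathbb{Z}}

\title{Stationary Transport Barriers in Planetary Atmospheres:\\ A Curvature--Shear Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary of Jupiter's Great Red Spot and the cores of its zonal jets have been extracted from video as geodesic transport barriers. Such barriers are defined as stationary curves of the averaged Lagrangian strain or shear, but are computed as structurally stable null-geodesics. We prove that these two requirements exclude each other: neither a hyperbolic limit cycle nor a trisector--wedge connection is stationary in any parametrization. We then identify the curves that are. A uniformly stretching, sheared loop is stationary exactly when its change in curvature, divided by its shear, integrates to zero. For a stretching tolerance $\rho$, the coherent belt of such a loop has area at least of order $\sqrt{\rho}$, against order $\rho$ for the loops used so far. We give an existence test that tolerates errors in the reconstructed strain and yields the least stretching closed curve of an annulus. Finally, we count the stationary barriers of a deforming vortex. A steady vortex asymptotically has at least two per turn of differential rotation, and this constant is sharp.
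\end{abstract}

\section{Introduction}

The Great Red Spot (GRS) of Jupiter sits between two opposing jets, next to a turbulent wake, and yet it keeps a recognizable edge. The planet's cloud bands are similarly durable. Both observations suggest that some material curves in the atmosphere deform in a far more orderly way than their surroundings.

The geodesic theory of Lagrangian coherent structures (LCSs) describes such curves by variational principles \cite{HBV,FBH,Haller15}. Across a thin material belt, the averaged strain or shear normally changes in proportion to the width of the belt. An LCS is defined as a curve at which this first-order change is absent. Hadjighasem and Haller \cite{HH} applied the theory to winds reconstructed from Cassini footage. They obtained the GRS as a family of 73 elliptic LCSs, computed as robust limit cycles of a direction field. They obtained the jet cores as parabolic LCSs, computed as robust connections between singularities of the strain tensor.

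Later work has automated and accelerated these computations \cite{KHH,SH,KS}, applied them to ocean currents \cite{Malvinas}, and extended them to curved surfaces \cite{AC25}. Throughout, and up to the present \cite{AC26}, the computed curves have been regarded as solutions of the variational principles. The derivations show that a stationary curve must be a null-geodesic of a certain Lorentzian metric. The applications need the converse, and the converse is false.

This paper has two aims. The first is to decide exactly which of the computed curves are stationary. For parabolic LCSs, none is (Theorem~\ref{thm:par}). For elliptic LCSs, the stationary ones are the non-hyperbolic cycles, which the robustness filter of \cite{HH} is designed to avoid (Theorem~\ref{thm:ell}). The second aim is to develop these cycles into a usable notion of barrier. We show that their coherent belts are wider by an unbounded factor (Theorem~\ref{thm:belt}). We give a condition under which one of them exists and is optimal among all closed curves (Theorem~\ref{thm:exist}), and we show that this conclusion survives errors in the data (Corollary~\ref{cor:err}). We also determine their number in a deforming vortex (Theorem~\ref{thm:count}).

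In mathematical terms, a solution of a first-order equation is robust when the linearized equation is surjective, whereas stationarity requires it to have a cokernel. For closed null-geodesics this obstruction is classical in Lorentzian geometry \cite{HE,CR}, and Section~\ref{sec:prior} describes what we take from that literature. All results below are analytical. We have not reprocessed the Cassini data.

\section{Set-up}

Let $M$ be an oriented Riemannian surface, such as a plane, a cylinder or a planetary spheroid. A smooth velocity field $\dot x=v(x,t)$ generates, over a fixed time interval, a flow map $F:U\to M$ on an open set $U\subset M$. We write $J=\det\nabla F>0$, and do not assume $J=1$ unless stated. The Cauchy--Green strain tensor $C=(\nabla F)^{\intercal}\nabla F$ has eigenvalues $0<\lambda_1\le\lambda_2$ and unit eigenvectors $\xi_1$ and $\xi_2=\Omega\xi_1$, where $\Omega$ is the rotation by $\pi/2$.

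For a unit vector $e$ with normal $n=\Omega e$, define the \emph{stretch} $q>0$, the \emph{Lagrangian shear} $p$ and the unit vectors $\hat e$, $\hat n=\Omega\hat e$ by
\begin{equation}\label{eq:frame}
\nabla F\,e=q\,\hat e,\qquad \nabla F\,n=p\,\hat e+\frac{J}{q}\,\hat n .
\end{equation}
Thus $q^2=\langle e,Ce\rangle$ and $qp=\langle e,Cn\rangle$. Both $q$ and $p$ are even in $e$. If $e=\cos\phi\,\xi_1+\sin\phi\,\xi_2$, then
\begin{equation}\label{eq:angle}
q^2=\lambda_1\cos^2\phi+\lambda_2\sin^2\phi,\qquad qp=(\lambda_2-\lambda_1)\sin\phi\cos\phi .
\end{equation}

All curves are regular and at least $C^1$. Along a curve $\gamma$, we evaluate $q$ and $p$ on the unit tangent, and a prime denotes differentiation with respect to the initial arclength $s\in[0,L]$. Let $\kappa_0$ be the geodesic curvature of $\gamma$, and $\kappa_1$ that of $F(\gamma)$ at the corresponding point. The change in curvature enters our results through
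\begin{equation}
K=J\kappa_1-q\kappa_0 .
\end{equation}
The quantities $q$, $p$ and $K$ are unaffected by time-dependent isometries of $M$. All our criteria are therefore objective.

\section{Stationary LCS theory}

Given a parametrization of $\gamma$ by $\tau\in[0,1]$, the averaged shear \cite{FBH} and the averaged strain \cite{HBV} are
\[
P=\int_0^1p\,d\tau=\int_\gamma p\,w\,ds,\qquad Q=\int_0^1q\,d\tau=\int_\gamma q\,w\,ds,\qquad w=\frac{d\tau}{ds}.
\]
These functionals depend on the parametrization. We call any positive function $w$ with unit integral a \emph{weight}. We call $\gamma$ \emph{stationary} for $Q$ if, for \emph{some} weight,
\[
\delta Q=\int_\gamma w\,\delta q\,ds=0
\]
under all admissible perturbations, and likewise for $P$. This is the most permissive reading of the principles. Letting the weight vary with the curve changes nothing when the integrand is constant along $\gamma$, because the variation of a weight has zero integral.

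\begin{lemma}\label{lem:var}
Under a perturbation $hn+ke$ of a smooth curve,
\begin{align}
\delta q&=(ph)'-Kh+q'k,\label{eq:dq}\\
\delta p&=ah'+bh+p'k.\label{eq:dp}
\end{align}
Here $a=\partial_\phi p$ is the derivative of $p$ under rotation of $e$, and $b=\nabla_np$ is its derivative under parallel transport of $e$ in the direction $n$.
\end{lemma}

\begin{proof}
The covariant $s$-derivative of $hn+ke$ is $(k'-\kappa_0h)e+(h'+\kappa_0k)n$. Hence the speed of the curve varies by $k'-\kappa_0h$, and its tangent turns by $h'+\kappa_0k$. This gives
\[
\delta p=bh+k\nabla_ep+a(h'+\kappa_0k),
\]
which is \eqref{eq:dp} because $p'=\nabla_ep+\kappa_0a$.

By \eqref{eq:frame}, the image curve is perturbed by $(ph+qk)\hat e+(Jh/q)\hat n$. Since $\nabla_s\hat n=-q\kappa_1\hat e$, its speed varies by $(ph+qk)'-J\kappa_1h$. The stretch is the ratio of the two speeds, so
\[
\delta q=(ph+qk)'-J\kappa_1h-q(k'-\kappa_0h),
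\]
which is \eqref{eq:dq}.
\end{proof}

\subsection{Parabolic LCSs}

By \eqref{eq:angle}, curves with $p\equiv0$ are composed of \emph{tensorlines}, that is, of trajectories of $\xi_1$ or $\xi_2$. Tensorlines can end at \emph{singularities}, where $\lambda_1=\lambda_2$. In a positively oriented orthonormal frame, put $c_1=(C_{11}-C_{22})/2$ and $c_2=C_{12}$, and let $\partial_1,\partial_2$ be the derivatives along the frame. At a singularity, the number
\[
\Delta=\partial_1c_1\,\partial_2c_2-\partial_2c_1\,\partial_1c_2
\]
does not depend on the frame. The singularity is a \emph{wedge} if $\Delta>0$ and a \emph{trisector} if $\Delta<0$ \cite{DH}. For the sake of structural stability, a parabolic LCS is defined in \cite{FBH,HH} as a chain of tensorlines, each of which joins a trisector to a wedge.

\begin{theorem}\label{thm:par}
Let $\gamma$ be a $C^1$ arc whose interior is a tensorline free of singularities, and whose endpoints are singularities with $\Delta\ne0$.
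\begin{enumerate}
\item[(a)] If one endpoint is a wedge, then $\gamma$ is not stationary for $P$, even under perturbations that vanish near the endpoints.
\item[(b)] If both endpoints are trisectors, then $\gamma$ is stationary for $P$ under all perturbations, including those that move the endpoints. The weight is unique.
\end{enumerate}
In particular, no parabolic LCS is a stationary curve of the averaged shear.
\end{theorem}

\begin{proof}
In the interior of $\gamma$, we have $p=0$ and $a=\pm(\lambda_2-\lambda_1)/q\ne0$. By \eqref{eq:dp}, stationarity under perturbations supported in the interior means that $(wa)'=bw$ in the sense of distributions. Equivalently,
\begin{equation}\label{eq:wpar}
w(s)=\frac{\mathrm{const}}{|a(s)|}\exp\int_{L/2}^s\frac{b}{a}\,d\tilde s .
\end{equation}
It remains to decide whether this function is integrable.

Near the endpoint $s=0$, choose a frame whose first vector at that point is $e(0)$, and measure $\phi$ from this frame. Then
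\[
qp=-c_1\sin2\phi+c_2\cos2\phi .
\]
Along $\gamma$, we have $\phi\to0$ and $c_i=s\,\partial_1c_i+o(s)$, with the derivatives taken at the singularity. The condition $p=0$ forces $\partial_1c_2=0$, and hence $\Delta=\partial_1c_1\,\partial_2c_2$. Differentiating $qp$ and using $p=0$, we find
\[
qa=-2s\,\partial_1c_1+o(s),\qquad qb=\partial_2c_2+o(1).
\]
The rotation of the frame contributes only a bounded multiple of $a$ to $b$, and is included in the $o(1)$ term. Consequently,
\[
\lim_{s\to0}\frac{s\,b}{a}=\beta:=-\frac{\Delta}{2(\partial_1c_1)^2},\qquad w|a|=s^{\beta+o(1)},\qquad w=s^{\beta-1+o(1)} .
\]
Reversing the arc leaves $|a|$ and $(b/a)\,ds$ unchanged, so the same analysis applies at $s=L$.

At a wedge, $\beta<0$ and \eqref{eq:wpar} is not integrable. This proves (a). At a trisector, $\beta>0$, so $w$ is integrable and $wa\to0$. For an arbitrary perturbation, $\delta p$ is bounded and $w\,\delta p=(wah)'$ in the interior. If both ends are trisectors, it follows that $\delta P=0$, which proves (b).
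\end{proof}

The stationary arcs are thus the trisector--trisector connections, which are excluded in \cite{FBH} as structurally unstable. The parallel jet $v=(1-y^2,0)$ already shows the difficulty. Over a time $T$, a horizontal line has $p=-2Ty$, so the averaged shear changes at first order across the core $y=0$.

\subsection{Elliptic LCSs}

For closed curves, ``stationary'' will always refer to $Q$. Taking $h=0$ in \eqref{eq:dq} shows that a stationary curve has constant stretch $q\equiv\lambda$, as found in \cite{HBV}. For $J=1$, the normal repulsion $1/q$ used in \cite{HH} therefore has the same stationary curves as $q$.

In the region where $\lambda_1<\lambda^2<\lambda_2$, curves of constant stretch $\lambda$ are trajectories of
\begin{equation}\label{eq:eta}
\eta^\pm_\lambda=\sqrt{\frac{\lambda_2-\lambda^2}{\lambda_2-\lambda_1}}\;\xi_1\pm\sqrt{\frac{\lambda^2-\lambda_1}{\lambda_2-\lambda_1}}\;\xi_2 .
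\end{equation}
We call a closed trajectory of \eqref{eq:eta} in this region a \emph{$\lambda$-loop}, or simply a \emph{loop}. By \eqref{eq:angle}, these are exactly the closed curves with $q\equiv\lambda$ and nowhere vanishing $p$. The elliptic LCSs of \cite{HBV,HH} are the loops that form structurally stable, that is, hyperbolic, limit cycles. For any loop, define
\begin{equation}\label{eq:I}
\Phi(s)=\int_0^s\frac{K}{p}\,d\tilde s,\qquad
\I(\gamma)=\Phi(L)=\oint_\gamma\frac{J\kappa_1-\lambda\kappa_0}{p}\,ds .
\end{equation}

\begin{theorem}\label{thm:ell}
Let $\gamma$ be a $\lambda$-loop.
\begin{enumerate}
\item[(a)] The Poincar\'e map of \eqref{eq:eta} has multiplier $e^{\I(\gamma)}$ at $\gamma$.
\item[(b)] A neighborhood of $\gamma$ is smoothly foliated by loops $\gamma_\sigma$, with $\gamma_0=\gamma$ and with stretch $\Lambda(\sigma)$. In any smooth foliation by loops, $\Lambda'(\sigma)=0$ if and only if $\I(\gamma_\sigma)=0$.
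\item[(c)] If $\I(\gamma)=0$, then $\gamma$ is stationary, with a unique weight $w\propto e^{-\Phi}$.
\item[(d)] If $\I(\gamma)\ne0$, then some normal perturbation gives $\delta q=1$ at every point of $\gamma$. Hence $\gamma$ is not stationary.
\end{enumerate}
In particular, a loop is stationary if and only if it is not a hyperbolic limit cycle.
\end{theorem}

\begin{proof}
Along a loop, \eqref{eq:dq} can be written as
\begin{equation}\label{eq:factor}
e^{-\Phi}\,\delta q=\left(e^{-\Phi}ph\right)' .
\end{equation}
In particular, $\delta q$ equals a constant $\delta\lambda$ precisely when
\begin{equation}\label{eq:lin}
e^{-\Phi(s)}p(s)h(s)=p(0)h(0)+\delta\lambda\int_0^se^{-\Phi}\,d\tilde s .
\end{equation}

Let $y$ be the signed distance from $\gamma$. The stretch of a graph $y(s)$ is a smooth function of $(s,y,y')$, whose $y'$-derivative on $\gamma$ is $p\ne0$. For $\tilde\lambda$ near $\lambda$, the condition $q=\tilde\lambda$ can therefore be solved near $\gamma$ as a differential equation $y'=f(s,y,\tilde\lambda)$. This is \eqref{eq:eta} in the coordinates $(s,y)$, and \eqref{eq:lin} solves its variational equation. Its Poincar\'e map $\Pi(y,\tilde\lambda)$ thus satisfies, at $(0,\lambda)$,
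\[
\partial_y\Pi=e^{\I},\qquad \partial_{\tilde\lambda}\Pi=\frac{e^{\I}}{p(0)}\int_0^Le^{-\Phi}\,ds\ne0 .
\]
The first relation proves (a). By the second, the equation $\Pi(\sigma,\tilde\lambda)=\sigma$ has a smooth solution $\tilde\lambda=\Lambda(\sigma)$, which defines loops $\gamma_\sigma$.

The normal velocity $h$ of this family at $\sigma=0$ is periodic, and satisfies \eqref{eq:lin} with $h(0)=1$ and $\delta\lambda=\Lambda'(0)$. The right-hand side of \eqref{eq:lin} moves monotonically from $p(0)$ to $e^{-\I}p(0)$, and so never vanishes. Hence $h>0$, and the loops foliate a neighborhood of $\gamma$. On any leaf of any foliation by loops, \eqref{eq:lin} at $s=L$ gives
\begin{equation}\label{eq:slope}
\Lambda'(\sigma)\int_0^Le^{-\Phi}\,ds=p(0)h(0)\left(e^{-\I(\gamma_\sigma)}-1\right),
\end{equation}
with $p(0)h(0)\ne0$. This proves (b). If $\I\ne0$, the perturbation $h/\Lambda'(0)$ proves (d).

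If $\I=0$, then $g=e^{-\Phi}ph$ ranges over all smooth periodic functions as $h$ does. By \eqref{eq:factor}, $\delta Q=\oint we^{\Phi}g'\,ds$. This vanishes for all $g$ exactly when $we^\Phi$ is constant, which proves (c).
\end{proof}

For an elementary example, take the area-preserving map $(r,\theta)\mapsto(\sqrt{r^2+1},\theta+r)$ of a planar annulus in polar coordinates. Every circle about the origin is a loop, with stretch $\Lambda=\sqrt{1+r^{-2}}$. All these circles are hyperbolic limit cycles, and their averaged strain has a nonzero radial derivative.

Insisting on the arclength average would leave even fewer solutions. A constant weight in (c) requires $K\equiv0$. For a planar flow with $J=1$, this means $\kappa_1=\lambda\kappa_0$. The total curvature of $F(\gamma)$ is then $\lambda^2$ times that of $\gamma$, so $\lambda=1$ and $\kappa_1=\kappa_0$. The loop would have to be congruent to its image, point by point.

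Stationarity also has a meaning that involves no weight. Let $B$ be a compact annulus foliated by loops $\gamma_\sigma$, and let the label $\sigma$ measure the signed area between $\gamma_0$ and $\gamma_\sigma$. For a tolerance $\rho>0$, define the \emph{coherent belt} $B_\rho$ of $\gamma_0$ as the union of \emph{all} closed curves in $B$ along which $|q-\Lambda(0)|\le\rho$.

\begin{theorem}\label{thm:belt}
\begin{enumerate}
\item[(a)] Along every closed curve $\Gamma\subset B$, the stretch takes the values $\Lambda(\min_\Gamma\sigma)$ and $\Lambda(\max_\Gamma\sigma)$. The only uniformly stretching closed curves in $B$ are the leaves.
\item[(b)] Let $\gamma_0$ be an interior leaf and let $B$ be thin enough. As $\rho\to0$,
\[
\operatorname{area}B_\rho=
\begin{cases}
2\rho/|\Lambda'(0)|+O(\rho^2)&\text{if $\gamma_0$ is not stationary},\\[2pt]
2\sqrt{2\rho/|\Lambda''(0)|}+O(\rho)&\text{if $\gamma_0$ is stationary and $\Lambda''(0)\ne0$}.
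\end{cases}
\]
For every stationary loop, $\operatorname{area}B_\rho\ge\mathrm{const}\cdot\sqrt\rho$ with a positive constant.
\end{enumerate}
\end{theorem}

\begin{proof}
At an extremum of $\sigma$ along $\Gamma$, the curve is tangent to a leaf, and hence has the stretch of that leaf. Suppose, in addition, that $q$ is constant on $\Gamma$. The set of parameters at which $\Gamma$ lies on this leaf and is tangent to it is nonempty and closed. It is also open, because near such a point both curves solve the same equation \eqref{eq:eta}. Thus $\Gamma$ traces the leaf, which proves (a).

In the two displayed cases, choose $B$ so that $\Lambda$ is strictly monotone on each side of $0$. The set $\{\sigma:|\Lambda(\sigma)-\Lambda(0)|\le\rho\}$ is then an interval. By (a), it contains the smallest and the largest $\sigma$ on any curve that contributes to $B_\rho$. Therefore $B_\rho$ is exactly the union of the leaves labeled by this interval, and Taylor's formula gives its length. The last claim follows from $|\Lambda(\sigma)-\Lambda(0)|=O(\sigma^2)$.
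\end{proof}

\begin{corollary}\label{cor:sard}
For every flow map and almost every $\lambda>0$, no $\lambda$-loop is stationary.
\end{corollary}

\begin{proof}
Each loop lies in the interior of a foliated annulus $B$, and all loops contained in $B$ are leaves. The set of all loops is separable in the Hausdorff metric, so countably many such annuli account for all of them. In each annulus, the stretch of a stationary loop is a critical value of $\Lambda$. Sard's theorem completes the proof.
\end{proof}

A scan over generic values of $\lambda$ therefore returns no stationary loop. The value of $\lambda$ has to be treated as an unknown, determined by the equation $\I=0$.

\section{Stationary transport barriers in a planetary atmosphere}

\subsection{Prior work and present objectives}\label{sec:prior}

The implication from stationarity to \eqref{eq:eta}, due to Haller and Beron-Vera \cite{HBV}, is correct. Its converse fails because a closed null curve solves the geodesic equation only in an affine parametrization, and that parametrization need not be periodic. This is well known in relativity. Hawking and Ellis \cite[Prop.~6.4.4]{HE} show that an incomplete closed null-geodesic can be varied into a closed timelike curve; see \cite{Minguzzi} for an extension. Carri\`ere and Rozoy \cite{CR} relate completeness on Lorentzian tori to the return maps of the null foliations. The dichotomy in Theorem~\ref{thm:ell} is the counterpart of these facts for the functional $Q$, and we claim no novelty for that Lorentzian mechanism.

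The fields \eqref{eq:eta} form a rotated family in the sense of Duff \cite{Duff}, whose theory describes how cycles move and merge as $\lambda$ changes. The resulting nesting of loops is noted in \cite{HBV,SH}. We also use Massera's observation \cite{Massera} that a bounded solution of a scalar periodic equation converges to a periodic one.

To our knowledge, the failure of stationarity has not been noted in the LCS literature, and criterion \eqref{eq:I} is new. The failure raises three practical questions. Do stationary loops exist? Can they be detected from imperfect data, although they are not robust at fixed $\lambda$? How many does a vortex contain? We take these questions in turn.

\subsection{Existence and optimality}

We call a compact annulus $A\subset U$ \emph{sheared} if it is smoothly foliated by closed \emph{reference curves}, including its two boundary curves, whose shear $p_0$ and stretch $q_0$ satisfy
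\begin{equation}\label{eq:sheared}
p_0\ne0,\qquad \max_A\sqrt{\lambda_1}<q_0<\min_A\sqrt{\lambda_2}\qquad\text{throughout }A .
\end{equation}
The reference curves need not be LCSs. Natural candidates are the streamlines of the time-averaged wind in the collar of a vortex or on the flank of a jet.

\begin{theorem}\label{thm:exist}
Let $A$ be a sheared annulus.
\begin{enumerate}
\item[(a)] Suppose that some closed curve $\Gamma_0\subset A$ has $\max_{\Gamma_0}q<\min_{\partial A}q_0$. Then the interior of $A$ contains a stationary loop with stretch
\begin{equation}\label{eq:minmax}
\lambda_*=\min_{\Gamma\subset A}\ \max_\Gamma q,
\end{equation}
where the minimum is taken over all closed curves in $A$.
\item[(b)] If some closed curve $\Gamma_0\subset A$ has $\min_{\Gamma_0}q>\max_{\partial A}q_0$, then the interior of $A$ contains a stationary loop with stretch $\max_{\Gamma\subset A}\min_\Gamma q$.
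\item[(c)] If both boundary curves are $\lambda$-loops for the same $\lambda$, then the interior of $A$ contains a stationary loop.
\end{enumerate}
\end{theorem}

\begin{proof}
Reversing the orientation of $M$ if necessary, assume $p_0>0$. Orient the reference curves by a unit field $e_0$. By \eqref{eq:angle}, we can orient $\xi_1$ on $A$ so that $e_0$ makes an angle $\phi_0\in(0,\pi/2)$ with it. Label the reference curves by $y\in[0,1]$, increasing in the direction $\Omega e_0$. Since $\langle\xi_2,\Omega e_0\rangle=\cos\phi_0>0$, every $\xi_2$-line crosses $A$ from $y=0$ to $y=1$. Label these lines by $\theta\in\Sone$, increasing along $e_0$.

In the coordinates $(\theta,y)$, a direction at an angle $\phi\in(-\pi/2,\pi/2)$ from $\xi_1$ has $d\theta>0$. Its slope is
\[
\frac{dy(\xi_1)+\tan\phi\;dy(\xi_2)}{d\theta(\xi_1)},
\]
which increases with $\phi$ and vanishes at $\phi_0$. For $\lambda$ strictly between the two bounds in \eqref{eq:sheared}, the field $\eta^+_\lambda$ has an angle $\phi_\lambda\in(0,\pi/2)$ that increases with $\lambda$. Its trajectories therefore solve a smooth equation
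\begin{equation}\label{eq:scalar}
\frac{dy}{d\theta}=f(\theta,y,\lambda),\qquad \operatorname{sign}f=\operatorname{sign}\bigl(\lambda-q_0(\theta,y)\bigr).
\end{equation}
Solutions of period $1$ are $\lambda$-loops. If a solution stays in $A$ for all $\theta\ge0$, then its values at the integers form a monotone bounded sequence, and the limit lies on a loop.

(a) Fix $\lambda_-$ with $\max_A\sqrt{\lambda_1}<\lambda_-<\min_Aq_0$, and put $\lambda_+=\min_{\partial A}q_0$. Let $S$ be the set of $\lambda\in[\lambda_-,\lambda_+)$ for which \eqref{eq:scalar} has a solution of period $1$ in $A$. By compactness, $S$ is closed in $[\lambda_-,\lambda_+)$. Also $\lambda_-\notin S$, since $f<0$ everywhere for this value.

We claim that $\lambda\in S$ whenever $\lambda\in[\lambda_-,\lambda_+)$ and some closed curve $\Gamma\subset A$ has $q\le\lambda$. Such a curve does not touch $\partial A$, where it would be tangent to a reference curve and have $q\ge\lambda_+$. It is never tangent to $\xi_2$, because $\lambda^2<\lambda_2$. With a suitable orientation, its angle from $\xi_1$ therefore satisfies $|\phi|\le\phi_\lambda$. Hence $\Gamma$ is the graph of a periodic function $Y(\theta)$, of some integer period, with $dY/d\theta\le f(\theta,Y,\lambda)$. By the comparison principle, the solution of \eqref{eq:scalar} starting from $Y(0)$ remains at or above $Y$. It cannot reach $y=1$, where $f<0$. It thus stays in $A$, and the claim follows.

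Applied to $\Gamma_0$, the claim shows that $S$ is not empty. Hence $\lambda_*=\min S$ exists and exceeds $\lambda_-$. The claim also shows that no closed curve has $\max q<\lambda_*$, which gives \eqref{eq:minmax}. A $\lambda_*$-loop lies in the interior of $A$, since $f<0$ on $\partial A$. By \eqref{eq:minmax}, the function $\Lambda$ of Theorem~\ref{thm:ell} has a local minimum at this loop. The loop is therefore stationary.

(b) By \eqref{eq:frame}, the inverse map has stretch $1/q$ and shear $-p/J$ along image curves. Its strain eigenvalues are $1/\lambda_2$ and $1/\lambda_1$. Thus $F(A)$ is a sheared annulus for $F^{-1}$, and (a) applies to it. Loops correspond to loops, with $\Lambda$ replaced by $1/\Lambda$, so stationarity is preserved.

(c) The Poincar\'e map $\Pi$ of \eqref{eq:scalar} now fixes $0$ and $1$. If it is the identity, then every trajectory is a loop with multiplier one. Suppose instead that $\Pi(y_0)>y_0$ for some $y_0$. This inequality persists for $\tilde\lambda$ slightly below $\lambda$. The corresponding solution satisfies $y(\theta+1)>y(\theta)$, and cannot reach $y=1$, where now $f<0$. It stays in $A$, so there is a $\tilde\lambda$-loop and (a) applies. If $\Pi(y_0)<y_0$, the same argument with $\tilde\lambda$ slightly above $\lambda$ leads to (b).
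\end{proof}

The test misses no strict local extremum of $\Lambda$. Indeed, a thin annulus of loops around such an extremum is sheared, and satisfies (a) or (b).

\subsection{Validation under reconstruction errors}

Criterion \eqref{eq:I} involves curvatures, and hence second derivatives of the flow map. These are poorly constrained by a video. The hypotheses of Theorem~\ref{thm:exist}(a), however, involve only the values of $C$.

\begin{corollary}\label{cor:err}
Let Theorem~\ref{thm:exist}(a) apply to a reconstructed flow map $F$. Suppose that the strain tensor $\tilde C$ of the true flow satisfies $(1-\mu)C\le\tilde C\le(1+\mu)C$ on $A$, where
\[
\mu<\min_A\frac{|p_0|}{\sqrt{p_0^2+J^2/q_0^2}},\qquad
\sqrt{\frac{1+\mu}{1-\mu}}<\min\left\{\frac{\min_Aq_0}{\max_A\sqrt{\lambda_1}},\ \frac{\min_A\sqrt{\lambda_2}}{\max_Aq_0},\ \frac{\min_{\partial A}q_0}{\max_{\Gamma_0}q}\right\}.
\]
Then the true flow has a stationary loop in $A$ that attains its own minimum \eqref{eq:minmax}. Its stretch $\tilde\lambda_*$ satisfies $|\tilde\lambda_*^2/\lambda_*^2-1|\le\mu$.
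\end{corollary}

\begin{proof}
With $n_0=\Omega e_0$, we have
\[
|\langle e_0,(\tilde C-C)n_0\rangle|\le\mu\,|\nabla Fe_0|\,|\nabla Fn_0|=\mu\,q_0\sqrt{p_0^2+J^2/q_0^2}<q_0|p_0| .
\]
Hence the true shear of the reference curves does not vanish. Each of $q^2$, $\lambda_1$ and $\lambda_2$ changes by a factor in $[1-\mu,1+\mu]$, so the remaining hypotheses persist. The bound on $\tilde\lambda_*$ follows from \eqref{eq:minmax}.
\end{proof}

The stationary loop is thus robust once $\lambda$ is allowed to adjust. No control over the derivatives of $\tilde C-C$ is needed.

\subsection{Stationary barriers in a deforming vortex}

We model a vortex by a moving, area- and orientation-preserving chart with coordinates $(\theta,\alpha)$, where $\theta\in\Sone$ and $\alpha$ ranges over an open interval. In this chart, particles obey $\dot\theta=\nu(\alpha)$ and $\dot\alpha=0$, with $d\nu/d\alpha\ne0$. The chart may deform aperiodically from an initial embedding $X_0$ to a final embedding $X_1$. After a time $T$, the flow map is
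\begin{equation}\label{eq:model}
F\bigl(X_0(\theta,\alpha)\bigr)=X_1\bigl(\theta+T\nu(\alpha),\alpha\bigr).
\end{equation}
We keep $X_0$, $X_1$ and $\nu$ fixed as $T$ grows. In action--angle variables, any steady incompressible flow on an annulus of closed streamlines with differential rotation has this form, with $X_0=X_1$.

The \emph{layer} $\theta\mapsto X_i(\theta,\alpha)$ has speed $u_i=|\partial_\theta X_i|$, length $L_i(\alpha)$ and geodesic curvature $\bar\kappa_i$. Its normalized arclength is $z=Z_i(\theta,\alpha)=L_i^{-1}\int_0^\theta u_i\,d\tilde\theta$. Regarding $u_i$ and $\bar\kappa_i$ as functions of $z$ on each layer, and putting $\ell=L_1/L_0$, we define
\begin{equation}\label{eq:D}
D(c,\alpha)=\int_0^1\frac{\bar\kappa_1(z+c)-\ell\,\bar\kappa_0(z)}{u_0(z)\,u_1(z+c)}\,dz,\qquad c\in\Sone .
\end{equation}
Fix a compact range $[\alpha_-,\alpha_+]$ of layers. The number of turns of differential rotation across it is $W=T|\nu(\alpha_+)-\nu(\alpha_-)|$.

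\begin{theorem}\label{thm:count}
For all large $T$, loops $\gamma_\alpha$ through the points $X_0(0,\alpha)$, $\alpha\in[\alpha_-,\alpha_+]$, foliate an annulus. Let $N_T$ be the number of stationary closed curves in this annulus.
\begin{enumerate}
\item[(a)] If $D$ has no zero on $\Sone\times[\alpha_-,\alpha_+]$, then $N_T=0$.
\item[(b)] If $D(\cdot,\alpha)$ has exactly $m$ zeros for each $\alpha$, all simple, then
\[
N_T=mW+O(1)\qquad\text{as }T\to\infty,
\]
and $\Lambda''\ne0$ at each stationary loop.
\item[(c)] If $X_0=X_1$, then $N_T>2W-3$. The constant $2$ cannot be increased.
\end{enumerate}
\end{theorem}

\begin{proof}
Treat $\omega\in\Sone$, $\alpha$ and a small $\epsilon$ as independent parameters. For a periodic function $Y(\theta)$ with $Y(0)=0$, set
\[
\tilde\alpha=\nu^{-1}\bigl(\nu(\alpha)+\epsilon Y\bigr),\qquad R_0=X_0(\theta,\tilde\alpha),\qquad R_1=X_1(\theta+\omega+Y,\tilde\alpha).
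\]
For $\epsilon=1/T$ and $\omega=T\nu(\alpha)$, we have $R_1=F\circ R_0$. The condition for uniform stretching is
\begin{equation}\label{eq:unif}
|dR_1/d\theta|-\lambda\,|dR_0/d\theta|=0 .
\end{equation}
At $\epsilon=0$, it is solved by $\lambda=\ell$ and by the periodic function $Y$ defined through
\begin{equation}\label{eq:limit}
Z_1(\theta+\omega+Y,\alpha)=Z_0(\theta,\alpha)+c,\qquad c=Z_1(\omega,\alpha).
\end{equation}
The linearization of \eqref{eq:unif} at this solution is
\[
(\delta Y,\delta\lambda)\mapsto\frac{d}{d\theta}(u_1\,\delta Y)-u_0\,\delta\lambda .
\]
It maps periodic $C^2$ functions vanishing at $0$, together with real numbers, isomorphically onto periodic $C^1$ functions. Indeed, the mean of the image determines $\delta\lambda$, and one integration then determines $\delta Y$. By the implicit function theorem and compactness, \eqref{eq:unif} has a locally unique solution $(Y,\lambda)$ for small $|\epsilon|$, depending smoothly on $(\omega,\alpha,\epsilon)$. Setting $\epsilon=1/T$ and $\omega=T\nu(\alpha)$ defines $\gamma_\alpha$.

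Along this family, at fixed $\theta$, we have $d\tilde\alpha/d\alpha=1+\partial_\omega Y+O(\epsilon)$. Differentiating \eqref{eq:limit} in $\omega$ shows that, at $\epsilon=0$, the quantity $1+\partial_\omega Y$ is a ratio of two values of $u_1$. It is therefore positive, and the curves $\gamma_\alpha$ foliate an annulus for large $T$.

Next we compute the shear. Write $\nu_\alpha=d\nu/d\alpha$, and let $(n^\theta,n^\alpha)$ be the components of the unit normal of $R_0$ in the chart $X_0$. At $\epsilon=0$, area preservation gives $n^\alpha=u_0$. By \eqref{eq:model},
\[
\epsilon\,\nabla F\,n=\nu_\alpha(\tilde\alpha)\,n^\alpha\,\partial_\theta X_1+\epsilon\left(n^\theta\partial_\theta X_1+n^\alpha\partial_\alpha X_1\right).
\]
Thus $\epsilon p$ extends smoothly in $(\omega,\alpha,\epsilon)$, with the nonzero value $\nu_\alpha u_0(z)u_1(z+c)$ at $\epsilon=0$. In particular, each $\gamma_\alpha$ is a loop. By Theorem~\ref{thm:belt}(a), every stationary closed curve in the annulus is one of these loops.

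The function $K$ is also smooth in the parameters, and equals $\bar\kappa_1(z+c)-\ell\bar\kappa_0(z)$ at $\epsilon=0$. Consequently, there is a smooth function $G$ such that
\begin{equation}\label{eq:G}
\I(\gamma_\alpha)=\epsilon\,G\bigl(T\nu(\alpha),\alpha,\epsilon\bigr),\qquad G(\omega,\alpha,0)=\frac{L_0}{\nu_\alpha}\,D\bigl(Z_1(\omega,\alpha),\alpha\bigr).
\end{equation}
Statement (a) now follows from Theorem~\ref{thm:ell}.

Under the hypothesis of (b), the zero set of $G$ for small $\epsilon$ consists of $m$ smooth graphs $\omega=\omega_j(\alpha,\epsilon)$. Their slopes are uniformly bounded, and $\partial_\omega G$ is bounded away from zero on them. For large $T$, each function $T\nu(\alpha)-\omega_j(\alpha,\epsilon)$ is strictly monotone and takes integer values $W+O(1)$ times. At each such point, the total $\alpha$-derivative of $G$ is $T\nu_\alpha\partial_\omega G+O(1)\ne0$. By \eqref{eq:slope}, $\Lambda''\ne0$ there. This proves (b).

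If $X_0=X_1$ and $T\nu(\alpha)\in\mathbb{Z}$, then $F$ fixes the layer $\alpha$ pointwise. The pair $Y\equiv0$, $\lambda=1$ solves \eqref{eq:unif}, so $\gamma_\alpha$ is this layer. It has $K\equiv0$ and is stationary. There are more than $W-1$ such layers, all with $\Lambda=1$. By Rolle's theorem, $\Lambda'$ also vanishes between any two consecutive ones. Hence $N_T>2W-3$.

For sharpness, let one layer be a noncircular planar ellipse of length $L_0$, with a point of maximal curvature at $z=1/8$. Parametrize it so that
\[
\frac1{u_0}=\frac1{L_0}+d\cos2\pi z,\qquad 0<d<\frac1{L_0}.
\]
Extend this parametrization to an area-preserving chart $X_0=X_1$. Since $\bar\kappa_0$ has period $1/2$, a shift of the integration variable in \eqref{eq:D} gives
\[
D=\int_0^1\frac{\bar\kappa_0(z)}{u_0(z)}\left[\frac1{u_0(z-c)}-\frac1{u_0(z+c)}\right]dz
=d^2\sin2\pi c\int_0^1\bar\kappa_0(z)\sin4\pi z\,dz .
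\]
The last integral is positive, because $\bar\kappa_0$ is even about $z=1/8$ and decreases on $[1/8,3/8]$. So (b) applies with $m=2$ on a range of nearby layers.
\end{proof}

Case (a) also occurs. The normal velocity of the layers is $1/u_i$, so the first variation of length gives $\int_0^1(\bar\kappa_i/u_i)\,dz=-L_i^{-1}\,dL_i/d\alpha$. Together with $\int_0^1dz/u_i=1/L_i$, this yields
\[
\int_0^1D(c,\alpha)\,dc=-\frac1{L_1}\frac{d\ell}{d\alpha}.
\]
If $X_0$ is a polar chart of concentric circles, then $D$ does not depend on $c$ and equals this mean. Suppose that the circles become nested ellipses whose eccentricity has a nonzero $\alpha$-derivative. Then $d\ell/d\alpha\ne0$, and for large $T$ the annulus is filled with elliptic LCSs but contains no stationary closed curve. Some hypothesis of the kind made in Theorem~\ref{thm:exist} is therefore necessary.

\subsection{Zonal jet cores and the Great Red Spot}

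The jet cores of \cite{HH} remain curves of zero Lagrangian shear, and so they minimize any average of $p^2$. By Theorem~\ref{thm:par}, however, they are not stationary curves of the averaged shear, and their observed resilience cannot be attributed to that principle.

Likewise, the 73 loops found in the GRS remain uniformly stretching, and the conclusions drawn from that property stand. But no hyperbolic cycle among them is stationary, and its coherent belt has only the linear size given in Theorem~\ref{thm:belt}. The computation in \cite{HH} discards nearby cycles with equal $\lambda$, in order to stay away from saddle-node bifurcations. By Theorem~\ref{thm:exist}(c), every such pair that bounds a sheared annulus encloses a stationary barrier.

Locating these barriers requires no new observations. One evaluates \eqref{eq:I} along the computed loops of a family. A sign change of $\I$, or an interior extremum of $\Lambda$, brackets a stationary loop. Corollary~\ref{cor:err} then states how much reconstruction error the conclusion can tolerate. Whether the Cassini winds meet these conditions is a numerical question that we leave open.

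\section{Summary}

We have determined which geodesic transport barriers satisfy the variational principles that define them. A shearless arc between nondegenerate singularities is stationary exactly when both of its ends are trisectors. A $\lambda$-loop is stationary exactly when the curvature--shear integral \eqref{eq:I} vanishes. The structurally stable curves used for Jupiter in \cite{HH}, and in later applications, satisfy neither condition.

The stationary loops have the coherence that the strain principle was meant to capture. Their belts have area at least of order $\sqrt\rho$ instead of $\rho$. Under the explicit inequalities of Theorem~\ref{thm:exist}(a), one of them minimizes the largest local stretch among all closed curves of an annulus, and this persists under bounded errors in the strain tensor. In the vortex model \eqref{eq:model}, their number is governed by the zeros of the single function \eqref{eq:D}.

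As in the original theory, these statements concern smooth two-dimensional flows, and compare the initial and final times only. Finding a nontrivial variational principle for jet cores whose solutions are also robust remains an open problem.

\end{document}
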